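\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bM{\mathbb{M}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cW{\mathcal{W}}

\begin{document}

\title[A transference principle for maximal regularity]{A transference principle for maximal regularity, with applications to equations with memory and rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that maximal $L_p$-regularity for parabolic equations with coefficients measurable in time remains true, with the same constant, when $\partial_t$ is replaced by the negative generator of any positive contraction semigroup on $L_p$. No commutator condition and no assumption on the Banach spaces is needed, and we determine all generators with this property. In particular, the parabolic theory carries over to the Caputo derivative of any order $\alpha\in(0,1)$ and to every nonincreasing memory kernel. For convex kernels, the unweighted parabolic estimates also imply estimates with Muckenhoupt weights, uniformly in the kernel. As applications, we obtain Schauder and Sobolev solvability for systems of any order with memory and with coefficients measurable in time.
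\end{abstract}

\maketitle

\section{Introduction}

Many estimates for parabolic equations require no regularity of the coefficients in time. In abstract form, one is given Banach spaces $X_1\hookrightarrow X_0$ and a bounded convex set $\cA$ of operators from $X_1$ to $X_0$, and the solution of $v'+A(t)v=g$, $v(0)=0$, satisfies
\begin{equation}\label{eq_par}
\|v\|_{L_p((0,\infty);X_1)}\leq M\|g\|_{L_p((0,\infty);X_0)},
\end{equation}
however irregularly $A(t)$ moves in $\cA$. Such estimates are known in H\"older spaces \cite{Kr02}, in Sobolev spaces \cite{Kr07}, for systems of any order and boundary value problems \cite{DK11}, and with mixed norms \cite{DK18,GV17}.

For the time fractional equation
\begin{equation}\label{eq_frac}
\partial_t^\alpha u+A(t)u=f,\qquad 0<\alpha<1,
\end{equation}
the corresponding estimates have had to be proved anew for each class of operators. Kim, Kim, and Lim \cite{KKL17} developed an $L_q(L_p)$ theory for coefficients piecewise continuous in time. Dong and Kim treated scalar second-order equations with coefficients measurable in time, in nondivergence form \cite{DK19}, in divergence form \cite{DK20}, and with weights \cite{DK21}. Dong and Liu \cite{DLiu23} considered operators nonlocal in space. Most recently, Choi and Ryu \cite{CR} obtained partial Schauder estimates for scalar second-order equations from a frequency localized maximum principle. Both \cite{DK19} and \cite{CR} point out the difficulty of representing solutions when the coefficients are only measurable in time.

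The purpose of this paper is to show that the parabolic estimate already contains the fractional one. Let $-B$ generate a positive contraction semigroup on a space $L_p(E)$, and let $A:E\to\cA$ be measurable. Our main result (Theorem \ref{thm_transfer}) says that \eqref{eq_par} implies the unique solvability of
\[
Bu+A(y)u=f,\qquad y\in E,
\]
together with
\begin{equation}\label{eq_main}
\|u\|_{L_p(E;X_1)}\leq M\|f\|_{L_p(E;X_0)}.
\end{equation}
The constant is the one in \eqref{eq_par}, so $\partial_t$ is the worst of all such operators $B$. We also prove that the principle holds precisely when the semigroup consists of regular contractions.

One may take $Bu=\partial_t(k*u)$ for any nonnegative, nonincreasing, locally integrable kernel $k$. This covers \eqref{eq_frac}, as well as tempered, multi-term, and distributed order derivatives. When $k$ is convex, we prove that Muckenhoupt weights in time can be added without any weighted hypothesis (Theorem \ref{thm_memory}). We then deduce Schauder and Sobolev estimates for systems of order $2m$ under the Legendre--Hadamard condition (Theorem \ref{thm_systems}). The scalar second-order Schauder estimate with the Caputo kernel is \cite[Theorem 2.10]{CR}. To our knowledge, the cases of systems and of general kernels are new. The principle also yields dimension-free constants and discrete maximal regularity on arbitrary time grids (Remark \ref{rem_further}), and it turns elliptic counterexamples into parabolic ones (Example \ref{ex_reverse}).

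Our hypothesis concerns the set of values of $A$. Accordingly, in the Sobolev estimates we ask that the mean oscillation in $x$ be small at each time, whereas \cite{DK19,DK21} allow it to be averaged in time.

We next compare with the abstract theory. For constant $A$, the estimate \eqref{eq_main} is essentially the transference principle of Coifman and Weiss \cite{CW77}; see Peller \cite{Pe81} for regular contractions. Transference was applied to Volterra operators by Cl\'ement and Pr\"uss \cite{CP90}, and maximal regularity for autonomous Volterra equations in UMD spaces is treated by Zacher \cite{Za05}. The sum theorems of Dore and Venni \cite{DV87} and of Kalton and Weis \cite{KW01} require commuting operators. The noncommutative theorem of Monniaux and Pr\"uss \cite{MP97} requires a commutator estimate, which is a regularity condition on $A(\cdot)$. Regularity in time is also assumed in \cite{HLZ}. For measurable $A$, Zacher \cite{Za09} proved an $L_2$ theorem for coercive forms in Hilbert spaces.

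The proof begins by reducing to a finite set $E$. There we write $u$ as a conditional expectation of solutions of parabolic equations whose coefficients are switched by a Markov chain, and we apply \eqref{eq_par} along each path. Representations of this kind are the random evolutions of Griego and Hersh \cite{GH71}; for fractional equations, see Kolokoltsov \cite{Ko19}. Krylov and Priola \cite{KP17} averaged estimates over Poisson paths to add $x$-independent diffusion terms without changing the constants. To lose nothing in the averaging, we build the chain from a nonlinear Perron vector, an idea that comes from Akcoglu \cite{Ak75}. For the weights we use a level set argument of the type in \cite{CP98,Sh05}. Its input is a new estimate for the influence of the past, which does not depend on the kernel.

Section \ref{sec_main} contains the definitions and statements. We prove the transference principle in Section \ref{sec_transfer}, the weighted estimates in Section \ref{sec_weights}, and the results for systems in Section \ref{sec_systems}.

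We close with some notation. Banach spaces may be real or complex, and vector-valued $L_p$ spaces are Bochner spaces. Convolution in time is $k*u(t)=\int_0^tk(t-r)u(r)\,dr$. We write $\bM$ for the uncentered Hardy--Littlewood maximal operator on $\bR$, and we extend functions by zero before applying it. The Muckenhoupt constant of a weight $\omega$ on $\bR$ is $[\omega]_{A_p}$. The H\"older--Zygmund space $\Lambda^\gamma=\Lambda^\gamma(\bR^d)$ has the norm $\sup_{j\geq0}2^{j\gamma}\|\Delta_ju\|_{L_\infty}$, where $\Delta_j$ are the Littlewood--Paley projections. The letter $N$ denotes constants that may vary.

\section{Main results}\label{sec_main}

\subsection{Preliminaries}

Throughout, $X_1$ is continuously embedded in $X_0$, not necessarily densely, and $\cA$ is a nonempty convex subset of $\mathcal L(X_1,X_0)$ with $|\cA|:=\sup_{A\in\cA}\|A\|<\infty$. A map $A$ with values in $\cA$ is called measurable if $A(\cdot)x$ is strongly measurable in $X_0$ for each $x\in X_1$. Put
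\[
\cW_p(L):=L_p((0,L);X_1)\cap W^1_p((0,L);X_0).
\]

\begin{definition}
Let $p\in(1,\infty)$. We write $\cA\in\mathrm{MR}_p(M)$ if, for every $L\in(0,\infty)$, every step function $A:(0,L)\to\cA$, and every $g\in L_p((0,L);X_0)$, the problem
\begin{equation}\label{eq_cauchy}
v'+A(s)v=g,\qquad v(0)=0,
\end{equation}
has a unique solution $v\in\cW_p(L)$, and $\|v\|_{L_p((0,L);X_1)}\leq M\|g\|_{L_p((0,L);X_0)}$. If this is required only for $L\leq1$, we write $\cA\in\mathrm{MR}^{\rm loc}_p(M)$.
\end{definition}

\begin{lemma}\label{lem_local}
Let $\cA\in\mathrm{MR}^{\rm loc}_p(M)$. There is $c>0$, depending only on $M$ and the norm of the embedding $X_1\hookrightarrow X_0$, such that \eqref{eq_cauchy} is uniquely solvable for every $L$, with constant $e^{c(L+1)}$ in place of $M$. For $\lambda\geq c+1$, we have $\cA+\lambda\in\mathrm{MR}_p(2e^{2c+\lambda})$.
\end{lemma}

\begin{proof}
Uniqueness follows one unit interval at a time. Suppose that the problem is solvable on $(0,L)$ with constant $C(L)$, where $L\geq1/2$. Given data on $(0,L+1/2)$, let $v_0$ be the solution on $(0,L)$. Take $0\leq\eta\leq1$ with $\eta=1$ on $(0,L-1/2]$, $\eta=0$ on $[L,\infty)$, and $|\eta'|\leq2$. Solve $z'+Az=(1-\eta)g-\eta'v_0$ on $(L-1/2,L+1/2)$ with zero initial value. Then $\eta v_0+z$ is a solution on $(0,L+1/2)$, so $C(L+1/2)\leq N(1+C(L))$. This gives the first assertion.

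By linearity and uniqueness,
\[
\|v\|_{L_p((j,j+1);X_1)}\leq\sum_{i=0}^je^{c(j-i+2)}\|g\|_{L_p((i,i+1);X_0)}.
\]
Young's inequality for sequences now bounds the norm of $e^{-\lambda s}v$ by $2e^{2c+\lambda}$ times that of $e^{-\lambda s}g$. This is the second assertion.
\end{proof}

Let $(E,\mu)$ be a $\sigma$-finite measure space. An operator $P$ on $L_p(E)$ is a \emph{regular contraction} if $P\otimes I_X$ extends to a contraction on $L_p(E;X)$ for every Banach space $X$. Positive contractions have this property; see \cite[Section 2.1]{HNVW}. A $C_0$-semigroup $e^{-sB}$ of regular contractions extends to a $C_0$-semigroup on $L_p(E;X)$. We keep the notation $-B$ for its generator and denote the domain by $D(B;X)$.

By a \emph{kernel} we mean a nonconstant, nonincreasing, right-continuous function $k:(0,\infty)\to[0,\infty)$ that is integrable on $(0,1)$. Its symbol is the Bernstein function
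\[
\phi(z):=k(\infty)+\int_{(0,\infty)}(1-e^{-zr})(-dk(r)),\qquad z\geq0.
\]
For $z>0$ we have $\phi(z)=z\int_0^\infty e^{-zt}k(t)\,dt$, and $\phi(z)$ increases to $k(0+)$ as $z\to\infty$. For $u,h\in L_1((0,T);X)$, we write
\[
\partial_t^ku=h\quad\text{if}\quad k*u=1*h\ \text{ almost everywhere}.
\]
This definition includes the zero initial condition. The Caputo derivative corresponds to $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$ and $\phi(z)=z^\alpha$. We abbreviate $L_{p,\omega}(T;X):=L_p((0,T),\omega\,dt;X)$ and set
\[
\bH^k_{p,\omega}(T):=\{u\in L_{p,\omega}(T;X_1):\partial_t^ku\in L_{p,\omega}(T;X_0)\}.
\]
We omit $\omega$ when $\omega\equiv1$.

For $\lambda\geq0$, the function $1/(\lambda+\phi)$ is completely monotone \cite[Chapter 3]{SSV}. Hence it is the Laplace transform of a nonnegative measure $r_\lambda$ on $[0,\infty)$. Comparing Laplace transforms gives
\begin{equation}\label{eq_sonine}
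(k+\lambda)*r_\lambda=1\quad\text{almost everywhere}.
\end{equation}

\begin{lemma}\label{lem_kernel}
Let $k$ be a kernel, $p\in(1,\infty)$, and $T\in(0,\infty)$.

(i) For $B=\partial_t^k$, the operator $-B$ generates a $C_0$-semigroup of positive contractions on $L_p((0,T))$. For every Banach space $X$, the extension of $B$ is $\partial_t^k$, with $D(B;X)=\{u\in L_p(T;X):\partial_t^ku\in L_p(T;X)\}$.

(ii) Let $\theta,\lambda\geq0$ and $\phi(\theta)\geq\lambda$. Then
\[
\tilde k(t):=\phi(\theta)-\lambda+\int_{(t,\infty)}e^{-\theta r}(-dk(r))
\]
is a kernel, and it is convex if $k$ is. Moreover, $\partial_t^ku=h$ if and only if $(\partial_t^{\tilde k}+\lambda)(e^{-\theta t}u)=e^{-\theta t}h$.
\end{lemma}

\begin{proof}
(i) The equation $\partial_t^ku+\lambda u=f$ means $(k+\lambda)*u=1*f$. By \eqref{eq_sonine}, it is equivalent to $u=r_\lambda*f$, for any $X$. The mass of $r_\lambda$ is at most $1/\lambda$, and the domain contains $C_c^\infty((0,T))$. The Hille--Yosida theorem gives the claim.

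(ii) The symbol of $\tilde k$ is $\phi(z+\theta)-\lambda$. Its measures therefore satisfy $\tilde r_\lambda=e^{-\theta t}r_0$, which gives the equivalence. If $k$ is convex, then $-\tilde k'=-e^{-\theta t}k'$ is nonincreasing.
\end{proof}

\subsection{Statements of the main results}

\begin{theorem}[A transference principle]\label{thm_transfer}
Let $p\in(1,\infty)$, let $-B$ generate a $C_0$-semigroup of regular contractions on $L_p(E)$, and let $A:E\to\cA$ be measurable.

(i) Suppose that $\cA\in\mathrm{MR}_p(M)$. For every $f\in L_p(E;X_0)$, there is a unique $u\in D(B;X_0)\cap L_p(E;X_1)$ such that $Bu+Au=f$. It satisfies
\begin{equation}\label{eq_transfer}
\|u\|_{L_p(E;X_1)}\leq M\|Bu+Au\|_{L_p(E;X_0)}.
\end{equation}

(ii) Suppose that $\cA\in\mathrm{MR}^{\rm loc}_p(M)$. Let $[\cdot]_0$ and $[\cdot]_1$ be continuous seminorms on $X_0$ and $X_1$ such that
\begin{equation}\label{eq_semi}
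\int_0^L[v]_1^p\,ds\leq M_*^p\int_0^L[g]_0^p\,ds
\end{equation}
for all $L$ and all solutions of \eqref{eq_cauchy} with step coefficients. Then
\[
\int_E[u]_1^p\,d\mu\leq M_*^p\int_E[Bu+Au]_0^p\,d\mu,\qquad u\in D(B;X_0)\cap L_p(E;X_1).
\]

Conversely, let $-B$ generate an arbitrary $C_0$-semigroup on $L_p(E)$. If \eqref{eq_transfer} holds on $D(B)\otimes X_1$ for all $X_0$, $X_1$, $M$, $\cA$, and $A$ as in (i), then the semigroup consists of regular contractions.
\end{theorem}

We turn to the equation with memory
\begin{equation}\label{eq_memory}
\partial_t^ku+A(t)u=f,\qquad 0<t<T.
\end{equation}

\begin{theorem}\label{thm_memory}
Let $p\in(1,\infty)$, $T\in(0,\infty)$, let $k$ be a kernel, and let $A:(0,T)\to\cA$ be measurable. Let $\theta,\lambda\geq0$ satisfy $\phi(\theta)\geq\lambda$.

(i) If $\cA+\lambda\in\mathrm{MR}_p(M)$, then for each $f\in L_p(T;X_0)$, equation \eqref{eq_memory} has a unique solution $u\in\bH^k_p(T)$, and
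\[
\|u\|_{L_p(T;X_1)}\leq Me^{\theta T}\|f\|_{L_p(T;X_0)}.
\]

(ii) Let $k$ be convex and $[\omega]_{A_p}\leq K_0$. There are exponents $1<p_0<p<p_1<\infty$, depending only on $p$ and $K_0$, with the following property. If $\cA+\lambda$ belongs to $\mathrm{MR}_{p_0}(M)$ and to $\mathrm{MR}_{p_1}(M)$, then for each $f\in L_{p,\omega}(T;X_0)$, equation \eqref{eq_memory} has a unique solution $u\in\bH^k_{p,\omega}(T)$, and
\[
\|u\|_{L_{p,\omega}(T;X_1)}\leq Ne^{\theta T}\|f\|_{L_{p,\omega}(T;X_0)},
\]
where $N$ depends only on $p$, $K_0$, $M$, and $|\cA+\lambda|$.
\end{theorem}

If $\lambda=0$, one can take $\theta=0$, and the constants depend on neither $k$ nor $T$. If $k(0+)=\infty$, a suitable $\theta$ exists for every $\lambda$. In that case, by Lemma \ref{lem_local}, parabolic estimates on the unit interval suffice.

\begin{remark}
(i) The constant in Theorem \ref{thm_memory} (i) with $\lambda=\theta=0$ cannot be improved uniformly in $k$. Indeed, if $v\in\cW_p(T)$ and $v(0)=0$, then $\partial_t^\alpha v\to v'$ in $L_p(T;X_0)$ as $\alpha\uparrow1$. Thus an estimate for all Caputo derivatives implies the parabolic estimate with the same constant.

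(ii) Convexity cannot be omitted from Theorem \ref{thm_memory} (ii). Take $k=1_{(0,1)}$, $X_0=X_1=\bR$, $A=1$, and $T=2$. Then $2u(t)=f(t)+u(t-1)$. The weighted estimate fails for $\omega(t)=|t-3/2|^{-1/2}$ and $f=1_{(1/2,1/2+\varepsilon)}$ as $\varepsilon\to0$.
\end{remark}

Our last theorem concerns the system
\begin{equation}\label{eq_system}
\partial_t^ku+\sum_{|\beta|\leq2m}a_\beta(t,x)D^\beta u=f\quad\text{in }(0,T)\times\cO,
\end{equation}
where $u$ takes values in $\mathbb C^\ell$.

\begin{assumption}\label{ass}
The $a_\beta$ are measurable $\ell\times\ell$ matrix functions on $(0,T)\times\bR^d$. There are $\nu,K>0$ such that $|a_\beta|\leq K$ and
\[
(-1)^m\operatorname{Re}\sum_{|\beta|=2m}\xi^\beta\langle a_\beta\eta,\eta\rangle\geq\nu|\xi|^{2m}|\eta|^2,\qquad\xi\in\bR^d,\ \eta\in\mathbb C^\ell.
\]
In addition, one of the following holds.
\begin{enumerate}
\item[(a)] $\cO=\bR^d$, $p\in(1,\infty]$, $X_0=\Lambda^\gamma$, and $X_1=\Lambda^{\gamma+2m}$, where $\gamma>0$. Each $t\mapsto a_\beta(t,\cdot)$ is strongly measurable in $\Lambda^\gamma$, with norm at most $K$.
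\item[(b)] $\cO=\bR^d$, $p,q\in(1,\infty)$, $X_0=L_q(\bR^d)$, and $X_1=W^{2m}_q(\bR^d)$. For $|\beta|=2m$ and every $t$, the mean oscillation of $a_\beta(t,\cdot)$ on each ball of radius $r$ is at most $\varrho(r)$, where $\varrho(0+)=0$.
\item[(c)] $\cO$ is a half space or a bounded $C^{2m}$ domain, $p\in(1,\infty)$, $X_0=L_p(\cO)$, and $X_1=W^{2m}_p(\cO)\cap\mathring W^m_p(\cO)$. The oscillation condition of (b) holds.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm_systems}
Suppose that Assumption \ref{ass} holds. Let $k$ be any kernel and $\omega\equiv1$, $K_0=1$. Alternatively, in cases (a) and (b) with $p<\infty$, let $k$ be a convex kernel and $[\omega]_{A_p}\leq K_0$. There are $\lambda$ and $N$, depending only on $d,m,\ell,\nu,K,K_0$ and the parameters in (a), (b), or (c), such that the following holds whenever $\phi(\theta)\geq\lambda$. For each $f\in L_{p,\omega}(T;X_0)$, the system \eqref{eq_system} has a unique solution $u\in\bH^k_{p,\omega}(T)$, and
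\[
\|\partial_t^ku\|_{L_{p,\omega}(T;X_0)}+\|u\|_{L_{p,\omega}(T;X_1)}\leq Ne^{\theta T}\|f\|_{L_{p,\omega}(T;X_0)}.
\]
\end{theorem}

For the Caputo derivative one takes $\theta=\lambda^{1/\alpha}$, so the constant remains bounded as $\alpha\uparrow1$.

\begin{remark}\label{rem_further}
(i) Let $(a_{ij}(t))\geq I$ be real, symmetric, bounded, and measurable, and let $e$ be a unit vector. Krylov and Priola \cite{KP17} proved that the solution of $v_t=a_{ij}(t)D_{ij}v+g$, $v(0)=0$, satisfies $\|D_e^2v\|_{L_p}\leq N_p\|g\|_{L_p}$, where $N_p$ is the constant for the one-dimensional heat equation. By Theorem \ref{thm_transfer} (ii), with $X_0=L_p(\bR^d)$ and $X_1=W^2_p(\bR^d)$,
\[
\|D_e^2u\|_{L_p((0,T)\times\bR^d)}\leq N_p\|\partial_t^ku-a_{ij}(t)D_{ij}u\|_{L_p((0,T)\times\bR^d)},\qquad u\in\bH^k_p(T).
\]
The constant is independent of $k$, $d$, $T$, and the upper bound of the coefficients.

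(ii) Let $E=\{1,\dots,n\}$, $\mu(\{j\})=\tau_j>0$, and $(Bu)_j=(u_j-u_{j-1})/\tau_j$ with $u_0=0$. Then $e^{-sB}$ is positive and contractive on $L_1(E)$ and $L_\infty(E)$. Hence, if $\cA\in\mathrm{MR}_p(M)$, then
\[
\sum_j\tau_j\|u_j\|_{X_1}^p\leq M^p\sum_j\tau_j\Big\|\frac{u_j-u_{j-1}}{\tau_j}+A_ju_j\Big\|_{X_0}^p
\]
for all step sizes $\tau_j$ and all $A_j\in\cA$. For uniform steps and constant $A$ in UMD spaces, see \cite{KLL16}.
\end{remark}

\section{A transference principle}\label{sec_transfer}

We first prove Theorem \ref{thm_transfer} (ii) when $E$ is finite. The general case follows by approximation.

\subsection{Finite systems}

\begin{lemma}\label{lem_finite}
Let $\cA$ and the seminorms be as in Theorem \ref{thm_transfer} (ii). Let $P$ be a regular contraction on $\ell_p^n$, $\kappa\geq0$, and $A_1,\dots,A_n\in\cA$. For $u\in X_1^n$, put $f_i:=\kappa(u-Pu)_i+A_iu_i$. Then
\[
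\sum_i[u_i]_1^p\leq M_*^p\sum_i[f_i]_0^p.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We choose a positive vector $h$ adapted to $P$.

Write $P_{ij}=\sigma_{ij}R_{ij}$ with $|\sigma_{ij}|=1$ and $R_{ij}\geq0$. Given $h\geq0$, the vectors $x_j:=h_j(\bar\sigma_{lj})_{l=1}^n\in\ell_\infty^n$ satisfy $\|x_j\|=h_j$ and $\|(Px)_i\|\geq(Rh)_i$. Thus $R$ is a contraction on $\ell_p^n$, and this is the only property of $P$ we use. It is preserved when $R_{ij}$ is replaced by $(1-\varepsilon)R_{ij}+\varepsilon/n$. By continuity, we may therefore assume that $\kappa>0$ and all $R_{ij}>0$.

Let $h$ maximize
\[
\Psi(h):=\sum_{i,j}R_{ij}h_i^{p-1}h_j\quad\text{subject to}\quad h\geq0,\quad\sum_ih_i^p=1,
\]
and let $\rho$ be the maximum. H\"older's inequality gives $\rho\leq1$. If some $h_j$ were zero, replacing it by a small $\varepsilon>0$ would increase $\Psi$ by at least a fixed multiple of $\varepsilon$, and $\sum h_i^p$ by only $\varepsilon^p$. Since $\Psi$ is homogeneous of degree $p$, this contradicts maximality. Hence all $h_j>0$, and the Lagrange condition reads
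\begin{equation}\label{eq_lagrange}
\sum_iR_{ij}h_i^{p-1}+(p-1)h_j^{p-2}(Rh)_j=p\rho h_j^{p-1}.
\end{equation}

\textbf{Step 2.} We construct the Markov chain.

Let $Y_s$ be the chain on $\{1,\dots,n\}$ with initial law $\pi_i:=h_i^p$ that jumps from $i$ to $j$ at the rate $q_{ij}:=\kappa R_{ij}h_j/h_i$. Jumps from $i$ to $i$ are allowed and recorded. Let $\cF_s$ be the history up to time $s$, put $q_i:=\sum_jq_{ij}$, and define
\[
Z_s:=\exp\Big(\int_0^s(q_{Y_r}-\kappa)\,dr\Big)\prod_{\text{jump times }r\leq s}\sigma_{Y_{r-}Y_r}.
\]
On bounded time intervals, $|Z_s|$ and $|Z_s|^{-1}$ are bounded by nonrandom constants. Conditioning on the first jump gives the Feynman--Kac formulas
\begin{equation}\label{eq_fk}
\bE[Z_s1_{\{Y_s=j\}}\mid Y_0=i]=(e^{sG})_{ij},\qquad
\bE[|Z_s|^p1_{\{Y_s=j\}}\mid Y_0=i]=(e^{sH})_{ij},
\end{equation}
where
\[
G_{ij}:=\kappa(h_i^{-1}P_{ij}h_j-\delta_{ij}),\qquad H_{ij}:=q_{ij}+\big((p-1)q_i-p\kappa\big)\delta_{ij}.
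\]
Multiplying \eqref{eq_lagrange} by $\kappa h_j$, we find $\sum_i\pi_iH_{ij}=-b\pi_j$ with $b:=p\kappa(1-\rho)\geq0$. Consequently,
\begin{equation}\label{eq_station}
\bE[|Z_s|^p1_{\{Y_s=j\}}]=e^{-bs}h_j^p.
\end{equation}

\textbf{Step 3.} We represent $u$ by solutions of parabolic equations.

Fix $L>0$ and set
\[
\zeta(s):=1-\frac sL,\qquad w_i^0(s):=\frac{\zeta(s)u_i}{h_i},\qquad F_i(s):=\frac{\zeta(s)f_i+L^{-1}u_i}{h_i}.
\]
With $(Aw)_i:=A_iw_i$, the function $w^0$ solves
\begin{equation}\label{eq_coupled}
-w'-Gw+Aw=F,\qquad w(L)=0.
\end{equation}
It is the only solution in $\cW_p(L)^n$. Indeed, the difference $z$ of two solutions satisfies $-z_i'+A_iz_i=(Gz)_i$. After reversing time, Lemma \ref{lem_local} bounds $z'$ in $L_p((s,L);X_0^n)$ by $z$ in the same space. Thus $\|z(s)\|_{X_0^n}^p\leq N\int_s^L\|z\|_{X_0^n}^p\,dr$, and $z=0$ by Gronwall's inequality.

For each path of the chain, $s\mapsto A_{Y_s}$ is a step function on $(0,L)$. Let $v\in\cW_p(L)$ solve
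\begin{equation}\label{eq_path}
-v'(s)+A_{Y_s}v(s)=Z_sF_{Y_s}(s),\qquad v(L)=0.
\end{equation}
By Lemma \ref{lem_local}, $v$ is bounded in $\cW_p(L)$ uniformly in the path. By the same lemma and dominated convergence, $v$ depends continuously on the jump times once the sequence of states is fixed. Hence $v$ is a strongly measurable $\cW_p(L)$-valued random variable.

By uniqueness on $(s,L)$, the value $Z_s^{-1}v(s)$ depends only on $Y_s$ and the jumps after time $s$. Put $w_i(s):=\bE[Z_s^{-1}v(s)\mid Y_s=i]$. The probability of $\{Y_s=i\}$ is bounded below on $[0,L]$, so $w_i\in L_p((0,L);X_1)$. By the Markov property,
\begin{equation}\label{eq_cond}
\bE[v(s)\mid\cF_s]=Z_sw_{Y_s}(s)\quad\text{in }X_1\text{ for almost every }s.
\end{equation}
Integrate \eqref{eq_path} over $(s,L)$, divide by $Z_s$, and condition on $Y_s=i$. Since $Z_s$ and $A_{Y_r}$ are $\cF_r$-measurable for $r\geq s$, \eqref{eq_cond} and \eqref{eq_fk} give
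\begin{align*}
w_i(s)&=\int_s^L\bE\big[Z_s^{-1}Z_r\,(F-Aw)_{Y_r}(r)\bigm|Y_s=i\big]\,dr\\
&=\int_s^L\big(e^{(r-s)G}(F-Aw)(r)\big)_i\,dr.
\end{align*}
Thus $w$ belongs to $\cW_p(L)^n$ and solves \eqref{eq_coupled}. Therefore $w=w^0$.

\textbf{Step 4.} We average the parabolic estimate.

Using \eqref{eq_station}, Jensen's inequality in \eqref{eq_cond}, and \eqref{eq_semi} along each path, we obtain
\begin{align*}
\int_0^Le^{-bs}\zeta^p\,ds\sum_j[u_j]_1^p
&=\bE\int_0^L[Z_sw^0_{Y_s}(s)]_1^p\,ds\leq\bE\int_0^L[v(s)]_1^p\,ds\\
&\leq M_*^p\,\bE\int_0^L[Z_sF_{Y_s}(s)]_0^p\,ds\\
&=M_*^p\int_0^Le^{-bs}\sum_j[\zeta f_j+L^{-1}u_j]_0^p\,ds.
\end{align*}
Since $b\geq0$ and $\zeta\geq1/2$ on $(0,L/2)$, we have $\int_0^Le^{-bs}\,ds\leq4^p\int_0^Le^{-bs}\zeta^p\,ds$. Minkowski's inequality then yields
\[
\Big(\sum_j[u_j]_1^p\Big)^{1/p}\leq M_*\Big(\sum_j[f_j]_0^p\Big)^{1/p}+\frac{4M_*}L\Big(\sum_j[u_j]_0^p\Big)^{1/p}.
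\]
It remains to let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_transfer}}

\begin{proof}[Proof of (ii)]
We claim that, for every regular contraction $P$ on $L_p(E)$, every $\kappa\geq0$, and every $u\in L_p(E;X_1)$,
\begin{equation}\label{eq_bounded}
\int_E[u]_1^p\,d\mu\leq M_*^p\int_E[\kappa(u-Pu)+Au]_0^p\,d\mu.
\end{equation}
Both sides are continuous in $u$, so we may assume that $u$ is simple, with values $x_1,\dots,x_l$. The map $y\mapsto(A(y)x_1,\dots,A(y)x_l)$ is strongly measurable. Hence it is an almost everywhere limit of simple functions with values in its own range. By dominated convergence, we may also assume that $A$ is simple.

Given $\varepsilon>0$, approximate $Pu$ within $\varepsilon$ in $L_p(E;X_0)$ by a simple function $g$. Choose disjoint sets $E_1,\dots,E_n$ of finite positive measure on which $u$, $g$, and $A$ are constant, and outside which $u=g=0$ almost everywhere. Let $Q$ be the operator that averages over each $E_i$ and gives zero elsewhere. Then $Q$ is a positive contraction, $Qu=u$, and $\|QPu-Pu\|_{L_p(E;X_0)}\leq2\varepsilon$.

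Identify the range of $Q$ with $\ell_p^n$ by $\varphi\mapsto(\mu(E_i)^{1/p}\varphi|_{E_i})_i$. The restriction of $QP$ is a regular contraction on this space. Lemma \ref{lem_finite} gives \eqref{eq_bounded} with $QPu$ in place of $Pu$, and the claim follows as $\varepsilon\to0$.

Finally, take $P=e^{-sB}$ and $\kappa=1/s$ in \eqref{eq_bounded}, and let $s\downarrow0$.
\end{proof}

\begin{proof}[Proof of (i)]
Part (ii), applied to the norms of $X_0$ and $X_1$, gives \eqref{eq_transfer} and uniqueness. Fix $A_0\in\cA$. By convexity, \eqref{eq_transfer} holds for $(1-\tau)A_0+\tau A$, $0\leq\tau\leq1$. By the method of continuity, it is enough to solve $Bu+A_0u=f$.

We first check that $A_0:X_1\to X_0$ is invertible. Lemma \ref{lem_finite} with $n=1$ and $P=0$ gives $\|x\|_{X_1}\leq M\|(\kappa+A_0)x\|_{X_0}$ for all $\kappa\geq0$. Given $x\in X_0$, solve $v'+A_0v=1_{(0,1)}x$, $v(0)=0$, on $(0,\infty)$. Then $v\in L_p((0,\infty);X_1)$ and
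\[
(1+A_0)\int_0^\infty e^{-s}v(s)\,ds=(1-e^{-1})x.
\]
Thus $1+A_0$ is onto, and so is $A_0$ by the method of continuity.

Put $B_s:=s^{-1}(I-e^{-sB})$. By \eqref{eq_bounded} and the method of continuity along $\tau B_s+A_0$, the operator $B_s+A_0$ has an inverse $R_s:L_p(E;X_0)\to L_p(E;X_1)$ of norm at most $M$. Since $A_0$ is constant, $R_s$ commutes with the semigroup, and
\[
R_sf-R_{s'}f=R_sR_{s'}(B_{s'}-B_s)f.
\]
Hence $R_sf$ converges in $L_p(E;X_1)$ as $s\downarrow0$, first for $f\in D(B;X_0)$ and then, by density, for all $f$. Denote the limit by $u$. The functions $\tilde u_s:=s^{-1}\int_0^se^{-rB}R_sf\,dr$ also converge to $u$, and
\[
B\tilde u_s=B_sR_sf=f-A_0R_sf\to f-A_0u.
\]
Since $B$ is closed, $u\in D(B;X_0)$ and $Bu+A_0u=f$.
\end{proof}

\begin{proof}[Proof of the converse]
Let $X_0=X_1=X$ be any Banach space and $\lambda>0$. By Young's inequality, $\{\lambda I\}\in\mathrm{MR}_p(1/\lambda)$. The hypothesis therefore says that $\lambda(\lambda+B)^{-1}$ is a regular contraction for all large $\lambda$. Products and strong limits of regular contractions are regular contractions, and $e^{-sB}$ is the strong limit of $(I+sB/n)^{-n}$.
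\end{proof}

\begin{example}\label{ex_reverse}
Theorem \ref{thm_transfer} can also be read backwards. Let $p,q\in(1,\infty)$ satisfy $1/p+1/q<1$, and take
\[
X_0=L_q(\bR),\qquad X_1=W_q^2(\bR),\qquad\cA_\nu=\{-a(x)D_x^2:\nu\leq a\leq\nu^{-1}\}.
\]
We show that, for small $\nu$, there is no $M$ with $\cA_\nu\in\mathrm{MR}^{\rm loc}_p(M)$. For direct studies of this parabolic equation, see Krylov \cite{Kr16} and the recent work of Dong and Li \cite{DLi}.

Otherwise, Lemma \ref{lem_local} and Theorem \ref{thm_transfer} with $B=-D_y^2$ would give
\[
\|w_{xx}\|_{L_p(dy;L_q(dx))}\leq N\|w_{yy}+a(x,y)w_{xx}-\lambda w\|_{L_p(dy;L_q(dx))}
\]
for all $w\in C_c^\infty(\bR^2)$ and all measurable $\nu\leq a\leq\nu^{-1}$. Choose $\sigma\in(1/2,1)$ with $2-2\sigma>1/p+1/q$, and $\varepsilon>0$ with $\varepsilon^\sigma<2\sigma-1$. For $\delta\in(0,1)$, set
\[
w:=(\delta+x^2+\varepsilon y^2)^\sigma-(\delta+y^2+\varepsilon x^2)^\sigma,\qquad R:=\delta+x^2+y^2.
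\]
Differentiation shows that both $w_{xx}$ and $-w_{yy}$ lie between $2\sigma(2\sigma-1-\varepsilon^\sigma)R^{\sigma-1}$ and $2\sigma\varepsilon^{\sigma-1}R^{\sigma-1}$. Thus $a:=-w_{yy}/w_{xx}$ takes values in $[\nu,\nu^{-1}]$, with $\nu$ independent of $\delta$. Apply the estimate to $\eta w$, where $\eta\in C_c^\infty(\bR^2)$ equals $1$ near the origin. As $\delta\to0$, the right side stays bounded and the left side tends to infinity.
\end{example}

\section{Weighted estimates}\label{sec_weights}

In this section we prove Theorem \ref{thm_memory}. By Lemma \ref{lem_kernel} (ii), we may replace $u,f,k,\cA$ by $e^{-\theta t}u,e^{-\theta t}f,\tilde k,\cA+\lambda$, at the cost of the factor $e^{\theta T}$. We therefore assume that $\lambda=\theta=0$. Part (i) then follows from Theorem \ref{thm_transfer} and Lemma \ref{lem_kernel} (i).

For part (ii), we recall the self-improving properties of Muckenhoupt weights \cite[Chapter 7]{Gr14}. There are $p_0\in(1,p)$, $\delta\in(0,1)$, and $N$, depending only on $p$ and $K_0$, such that $[\omega]_{A_{p/p_0}}\leq N$, $\omega\in L_{1/(1-\delta),\rm loc}$, and
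\begin{equation}\label{eq_ainfty}
\omega(S)\leq N(|S|/|J|)^\delta\omega(J)
\end{equation}
for every interval $J$ and measurable $S\subset J$. Put $p_1:=2p/\delta$. By H\"older's inequality,
\begin{equation}\label{eq_embed}
L_{p_1}(T;X)\hookrightarrow L_{p,\omega}(T;X)\hookrightarrow L_{p_0}(T;X).
\end{equation}

\subsection{The influence of the past}

\begin{lemma}\label{lem_past}
Let $k$ be convex, and let $\cA$ belong to $\mathrm{MR}_{p_0}(M)$ and to $\mathrm{MR}_{p_1}(M)$. Suppose that $u\in\bH^k_{p_0}(T)$ solves \eqref{eq_memory}, and put $U:=\|u\|_{X_1}$. Let $J=(t_1,t_2)\subset(0,T)$ and $\sigma>0$, and suppose that $t_1=0$ or $\bM U(t_1)\leq\sigma$. Then $u=u_0+u_1$ on $J$, where
\[
\|u_0\|_{L_{p_0}(J;X_1)}\leq M\|f\|_{L_{p_0}(J;X_0)},\qquad
\|u_1\|_{L_{p_1}(J;X_1)}\leq(1+M|\cA|)\sigma|J|^{1/p_1}.
\]
\end{lemma}

\begin{proof}
If $t_1=0$, take $u_1=0$ and apply Theorem \ref{thm_memory} (i) on $J$. Suppose that $t_1>0$, and define
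\[
h(t):=-\int_0^{t_1}k'(t-r)u(r)\,dr,\qquad t\in J.
\]
The function $\tau\mapsto-k'(t-t_1+\tau)$ is nonnegative and nonincreasing on $(0,\infty)$, with integral at most $k(t-t_1)$. All averages of $U$ over intervals with endpoint $t_1$ are at most $\sigma$. Hence
\begin{equation}\label{eq_h}
\|h(t)\|_{X_1}\leq\sigma k(t-t_1).
\end{equation}
In particular, $h\in L_1(J;X_1)$. By Fubini's theorem, $-h$ is the derivative of $\int_0^{t_1}k(t-r)u(r)\,dr$ on $J$. The identity $k*u=1*(f-Au)$ therefore gives, for some $x_0\in X_0$,
\[
\int_{t_1}^tk(t-r)u(r)\,dr=x_0+\int_{t_1}^t(f-Au+h)\,dr\quad\text{for almost every }t\in J.
\]
The average of the $X_1$ norm of the left side over $(t_1,t_1+\varepsilon)$ is at most $\sigma\int_0^\varepsilon k\,dr$. Letting $\varepsilon\to0$, we get $x_0=0$.

Now move the origin of time to $t_1$. We have shown that $\partial_t^ku+Au=f+h$ on $J$. Let $z:=r_0*h$. By \eqref{eq_sonine} and \eqref{eq_h},
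\[
\partial_t^kz=h,\qquad\|z\|_{X_1}\leq\sigma\,r_0*k=\sigma\quad\text{almost everywhere}.
\]
Thus $u-z\in\bH^k_{p_0}(|J|)$ and
\[
\partial_t^k(u-z)+A(u-z)=f-Az.
\]
Using Theorem \ref{thm_memory} (i) on $J$, let $u_0\in\bH^k_{p_0}(|J|)$ and $z_1\in\bH^k_{p_1}(|J|)$ be the solutions with right sides $f$ and $-Az$, respectively. Uniqueness in $\bH^k_{p_0}(|J|)$ gives $u=u_0+z+z_1$. The estimates follow with $u_1:=z+z_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_memory} (ii)}

Uniqueness follows from \eqref{eq_embed} and part (i). For existence, suppose first that $f$ is bounded, and let $u\in\bH^k_{p_1}(T)$ be the solution. Put
\[
U:=\|u\|_{X_1},\qquad F:=\big(\bM(\|f\|_{X_0}^{p_0})\big)^{1/p_0}.
\]
By \eqref{eq_embed} and the weighted maximal theorem, $\bM U\in L_p(\bR,\omega\,dt)$.

Fix $\sigma>0$ and $R\geq1$, and let $\varepsilon:=R^{-p_1/p_0}$. The set $\{\bM U>\sigma\}$ is open and bounded. For a component $J'$ of this set, consider
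\[
S:=\{t\in J':\bM U(t)>3R\sigma,\ F(t)\leq\varepsilon\sigma\}.
\]
We claim that $|S|\leq NR^{-p_1}|J'|$, and we may assume that $S$ is nonempty. At the endpoints of $J'$ we have $\bM U\leq\sigma$. An interval meeting both $J'$ and its complement contains one of these endpoints. Hence $\bM(U1_{\bR\setminus J'})\leq\sigma$ on $J'$, and
\[
\bM(U1_J)>2R\sigma\quad\text{on }S,\qquad\text{where }J:=J'\cap(0,T).
\]
Since $S$ is nonempty, $\|f\|_{L_{p_0}(J;X_0)}\leq\varepsilon\sigma|J'|^{1/p_0}$. Lemma \ref{lem_past} applies to $J$, and the unweighted maximal theorem gives
\[
|S|\leq\sum_{i=0}^1\big|\{\bM(\|u_i\|_{X_1}1_J)>R\sigma\}\big|\leq N(\varepsilon^{p_0}+R^{-p_1})|J'|.
\]
This proves the claim.

By \eqref{eq_ainfty}, $\omega(S)\leq NR^{-2p}\omega(J')$. Summing over the components, we obtain
\[
\omega(\{\bM U>3R\sigma\})\leq NR^{-2p}\omega(\{\bM U>\sigma\})+\omega(\{F>\varepsilon\sigma\}).
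\]
Integration against $p\sigma^{p-1}\,d\sigma$ yields
\[
(3R)^{-p}\|\bM U\|_{L_p(\omega\,dt)}^p\leq NR^{-2p}\|\bM U\|_{L_p(\omega\,dt)}^p+\varepsilon^{-p}\|F\|_{L_p(\omega\,dt)}^p.
\]
Choose $R$ large enough to absorb the first term on the right. Since $\omega\in A_{p/p_0}$, we have $\|F\|_{L_p(\omega\,dt)}\leq N\|f\|_{L_{p,\omega}(T;X_0)}$. This proves the estimate for bounded $f$.

For general $f$, approximate it in $L_{p,\omega}(T;X_0)$ by bounded functions $f_n$. The solutions $u_n$ converge in $L_{p,\omega}(T;X_1)$. By \eqref{eq_embed}, the identity $k*u_n=1*(f_n-Au_n)$ passes to the limit. \qed

\section{Proof of Theorem \ref{thm_systems}}\label{sec_systems}

Let $\cA$ be the set of operators $\sum_{|\beta|\leq2m}a_\beta(x)D^\beta$ with time-independent coefficients satisfying the relevant case of Assumption \ref{ass}. This set is bounded and convex, and \eqref{eq_system} has the form \eqref{eq_memory} with a measurable $A$. The bound for $\partial_t^ku$ follows from the equation. For $p<\infty$, it therefore remains only to verify the parabolic hypotheses of Theorem \ref{thm_memory}.

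In cases (b) and (c), we use the following results of Dong and Kim. Under Assumption \ref{ass} (b) or (c), imposed for all $t\in\bR$, there is $\lambda_0$ such that for $\lambda>\lambda_0$ and $L\in\bR$, the equation $v'+(A(t)+\lambda)v=g$ has a unique solution in
\[
L_p((-\infty,L);X_1)\cap W^1_p((-\infty,L);X_0)
\]
for each $g\in L_p((-\infty,L);X_0)$, and the norm of $v$ is at most $N$ times that of $g$. The constants depend only on the parameters in the assumption. See \cite{DK11} for (c), and \cite[Sections 5 and 8]{DK18} for (b). If $g=0$ for $t<0$, then $v=0$ there by uniqueness. Thus $\cA+\lambda\in\mathrm{MR}_p(N)$. In case (b), this holds for every time exponent, in particular for $p_0$ and $p_1$. Cases (b) and (c) follow.

For case (a) we need the parabolic Schauder estimate in Bochner spaces. We include its proof, which follows the localization argument of \cite[Lemma 4.7]{CR}.

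\begin{lemma}\label{lem_schauder}
In case (a), for each $p_*>1$ there is $M=M(d,m,\ell,\gamma,\nu,K,p_*)$ such that $\cA\in\mathrm{MR}^{\rm loc}_p(M)$ for all $p\in[p_*,\infty)$.
\end{lemma}

\begin{proof}
Let $L\leq1$, and let $v\in\cW_p(L)$ solve \eqref{eq_cauchy}.

\textbf{Step 1.} Suppose that $A(s)=\sum_{|\beta|=2m}a_\beta(s)D^\beta$. Let $\Phi(s,r,\xi)$ be the fundamental matrix of $\partial_s+\sum a_\beta(s)(i\xi)^\beta$. Ellipticity gives $|\Phi|\leq e^{-\nu(s-r)|\xi|^{2m}}$. Differentiating in $\xi$ and using Duhamel's formula, we find
\[
|D_\xi^\beta\Phi|\leq N_\beta|\xi|^{-|\beta|}e^{-\nu(s-r)|\xi|^{2m}/2}
\]
for every $\beta$, and also $|D_\xi^\beta\Phi|\leq N_\beta$ for $|\xi|\leq4$ and $s-r\leq1$. After rescaling, these bounds show that a smooth cutoff of $\Phi$ to the $j$th frequency block has an inverse Fourier transform of $L_1$ norm at most $Ne^{-c2^{2mj}(s-r)}$. Therefore
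\[
\|\Delta_jv(s)\|_{L_\infty}\leq N\int_0^se^{-c2^{2mj}(s-r)}\|\Delta_jg(r)\|_{L_\infty}\,dr,\qquad j\geq0.
\]
Multiplying by $2^{j(\gamma+2m)}$, we obtain
\begin{equation}\label{eq_pointwise}
\|v(s)\|_{\Lambda^{\gamma+2m}}\leq N\bM(\|g\|_{\Lambda^\gamma})(s).
\end{equation}

\textbf{Step 2.} We consider general coefficients. Take $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$. For $r\in(0,1)$ and $y\in\bR^d$, put $v^y(s,x):=\eta((x-y)/r)v(s,x)$. Then $V(s):=\sup_y\|v^y(s)\|_{\Lambda^{\gamma+2m}}$ is comparable to $\|v(s)\|_{\Lambda^{\gamma+2m}}$, with constants depending on $r$. The function
\[
g^y:=\partial_sv^y+\sum_{|\beta|=2m}a_\beta(s,y)D^\beta v^y
\]
is the sum of a cutoff of $g$, of $\sum_{|\beta|=2m}(a_\beta(s,y)-a_\beta(s,x))D^\beta v^y$, and of terms containing at most $2m-1$ derivatives of $v$. Let $\gamma':=\min\{\gamma,1\}/2$. On $B_{4r}(y)$, the differences of the coefficients are at most $Nr^{\gamma'}$. We cut them off to this ball and use
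\[
\|ab\|_{\Lambda^\gamma}\leq N(\|a\|_{L_\infty}\|b\|_{\Lambda^\gamma}+\|a\|_{\Lambda^\gamma}\|b\|_{L_\infty})
\]
to get
\[
\|g^y\|_{\Lambda^\gamma}\leq Nr^{\gamma'}V+N(r)\big(\|g\|_{\Lambda^\gamma}+\|v\|_{\Lambda^{\gamma+2m-\gamma'}}\big).
\]
Apply \eqref{eq_pointwise} to $v^y$, take the supremum over $y$, and then the $L_p$ norm in $s$. The norm of $\bM$ on $L_p$ is bounded uniformly for $p\geq p_*$. Choosing $r$ small and interpolating, we arrive at
\[
\|v'\|_{L_p(L;X_0)}+\|v\|_{L_p(L;X_1)}\leq N\big(\|g\|_{L_p(L;X_0)}+\|v\|_{L_p(L;X_0)}\big).
\]
The same estimate holds on each $(0,\tau)$ with $\tau\leq L$. By Minkowski's inequality,
\[
\|v\|_{L_p(s;X_0)}\leq\int_0^s\|v'\|_{L_p(\tau;X_0)}\,d\tau\leq N\|g\|_{L_p(L;X_0)}+N\int_0^s\|v\|_{L_p(\tau;X_0)}\,d\tau.
\]
Gronwall's inequality gives the a priori estimate, uniformly for $p\geq p_*$.

\textbf{Step 3.} We prove existence. Enlarging $K$, we may assume that $\nu(-\Delta)^m\in\cA$. By the method of continuity and density, it suffices to treat this operator and $g\in C_c^\infty((0,L);X_0)$. Define $v$ by Duhamel's formula. The computation of Step 1 applies to $v$ and to the differences of its time translates. Hence $v$ is Lipschitz continuous with values in $X_1$, and it is the required solution.
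\end{proof}

Lemmas \ref{lem_schauder} and \ref{lem_local}, together with Theorem \ref{thm_memory}, prove case (a) for $p<\infty$. Finally, let $p=\infty$ and $f\in L_\infty(T;X_0)$. The same lemmas give $\lambda$ and $M$ such that $\cA+\lambda\in\mathrm{MR}_r(M)$ for all $r\in[2,\infty)$. By uniqueness, the solution $u\in\bH^k_r(T)$ does not depend on $r$, and
\[
\|u\|_{L_r(T;X_1)}\leq Me^{\theta T}\|f\|_{L_r(T;X_0)}.
\]
Letting $r\to\infty$ completes the proof of Theorem \ref{thm_systems}. \qed

\end{document}
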